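# Sharp criteria for quenched large deviations in renewal theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Den Hollander and Zamparo proved quenched large deviation principles (LDPs) for renewal-reward processes in an ergodic environment, with rewards in a separable Banach space. They require several integrability conditions, a finite-dimensionality condition on how the disorder shifts the rewards and, for the unconstrained model, a uniform tail condition. Assuming finite free energy, we show that the weak LDP holds uniformly in the starting point if and only if, uniformly in the starting point, some ball is not superexponentially unlikely. Under this condition we give a necessary and sufficient tail criterion for the unconstrained model, with no separability assumption on the dual space. We also give a necessary and sufficient criterion for the full LDP with a good rate function in infinite dimensions, a problem those authors left open.

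## 1. The model and previous results

Let $f$ be an ergodic measure-preserving map of $(\Omega,\mathcal F,\mathbb P)$, not necessarily invertible. Let $\mathcal X$ be a real separable Banach space. Write $B(w,r)$ for open balls and $B_r=B(0,r)$. A star on a function denotes convex conjugation between $\mathcal X$ and $\mathcal X^*$.

The model of [HZ] has three ingredients, all measurable in $\omega$: a waiting-time law $p_\omega$ on $\mathbb N\cup\{\infty\}$, reward laws $\lambda_\omega(\cdot|s)$ on $\mathcal X$, and a real potential $v_\omega(s)$. Time $0$ is a renewal. After a renewal at time $a$, the process waits a time $s$ with law $p_{f^a\omega}$. It then collects a reward with law $\lambda_{f^a\omega}(\cdot|s)$ and the energy $v_{f^a\omega}(s)$. Let $W_t$ and $H_t$ be the total reward and energy collected by time $t$. The *constrained* and *free* measures are
$$\mu_{\omega,t}=E_\omega[e^{H_t};\,W_t/t\in\cdot\,,\ t\text{ is a renewal}],\qquad \nu_{\omega,t}=E_\omega[e^{H_t};\,W_t/t\in\cdot\,].$$
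As in [HZ], we leave them unnormalised.

For $a<b$ put
$$k_{a,b}=p_{f^a\omega}(b-a)\,e^{v_{f^a\omega}(b-a)}\lambda_{f^a\omega}(\cdot\,|b-a),\qquad M_{a,b}=\sum_{a=t_0<\dots<t_n=b}k_{t_0,t_1}*\dots*k_{t_{n-1},t_n},$$
and let $M_{a,a}=\delta_0$. These finite measures satisfy
$$M^\omega_{a,b}=M^{f^a\omega}_{0,b-a},\qquad M_{a,c}\ge M_{a,b}*M_{b,c}\quad(a\le b\le c).\tag{1}$$
Let $Z_{a,b}(\psi)=\int e^{\psi}\,dM_{a,b}$, and let $\bar p_{a,t}$ be the $p_{f^a\omega}$-probability of a waiting time greater than $t-a$. Then
$$\mu_{\omega,t}(A)=M_{0,t}(tA),\qquad \nu_{\omega,t}(A)=\sum_{a=0}^t M_{0,a}(tA)\,\bar p_{a,t}.\tag{2}$$

A *rate function* is a lower semicontinuous map $I:\mathcal X\to(-\infty,\infty]$. It is *good* if its sublevel sets are compact. Measures $m_t$ satisfy the *lower bound* if $\liminf\frac1t\log m_t(U)\ge-\inf_U I$ for all open $U$. They satisfy the *upper bound* on $K$ if $\limsup\frac1t\log m_t(K)\le-\inf_K I$. The *weak* (respectively *full*) LDP is the lower bound together with the upper bound on compact (respectively closed) sets.

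**With disorder.** The best results I know for this model are those of den Hollander and Zamparo [HZ]. They assume the following, for some $\eta\ge0$.

- **(A1)** $\mathbb E\log p_\omega(s_i)>-\infty$ for some coprime $s_1,\dots,s_m$.
- **(A2)** There is a finite-dimensional subspace $\mathcal V$ and, for every $s$, a random $r_{\omega,s}\in\mathcal V$, a point $x_s$ and a compact set $K_s$, such that $\mathbb E\log\lambda_\omega(B(r_{\omega,s}+x_s,\delta)|s)>-\infty$ for all $\delta>0$, $\mathbb E\log\lambda_\omega(r_{\omega,s}+K_s|s)>-\infty$, and $\mathbb E\sup_s(\|r_{\omega,s}\|-\eta s)^+<\infty$.
- **(A3)** $\mathbb E\min\{0,v_\omega(s)\}>-\infty$ for all $s$, and $\mathbb E\sup_s(v_\omega(s)-\eta s)^+<\infty$.

Their main theorem is the almost sure weak LDP for $\mu_{\omega,t}$ with rate function $z^*$, where $z(\varphi)=\lim\frac1t\log Z_{0,t}(\varphi)$. For $\nu_{\omega,t}$ they obtain the weak LDP with rate function
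$$I_\ell=(\max\{z,\ell\})^*$$
under a further condition.

- **(A4)** For some constant $\ell\in[-\infty,0]$, almost surely, for every $\epsilon>0$,
$$\limsup_{s}\sup_{a\ge0}\frac{\log\bar p_{a,a+s}-\epsilon a}{s}\le\ell\le\liminf_s\inf_{a\ge0}\frac{\log\bar p_{a,a+s}+\epsilon a}{s}.$$

If $\ell>-\infty$, they also need $\mathcal X^*$ to be separable. They prove full LDPs only when $\dim\mathcal X<\infty$. They leave open both the infinite-dimensional case and the upper bound on convex sets.

**Without disorder.** Zamparo [Z1] proved the constrained weak LDP, upper bounds on open and closed convex sets, and bounds for the free model involving two tail constants. In [Z2] he proved the infinite-dimensional full LDP when $v=0$ and both waiting times and rewards have all exponential moments.

Related quenched LDPs for a fixed number of summands are due to Seppäläinen [S] and Chi [C].

## 2. Results

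Consider the following conditions.

- **(F)** Almost surely, $\liminf_t\frac1t\log Z_{0,t}(0)<\infty$.
- **(N₀)** Almost surely, there is $R<\infty$ with $\liminf_t\frac1t\log\mu_{\omega,t}(B_R)>-\infty$.
- **(N)** Almost surely, there is $R<\infty$ with $\liminf_t\frac1t\min_{0\le a\le t}\log\mu_{f^a\omega,t}(B_R)>-\infty$.

The radius $R$ may depend on $\omega$. None of these conditions requires an expectation over the disorder to be finite.

**Theorem 1 (constrained model).** Assume (F).

(a) Under (N₀) there is a deterministic convex rate function $J$, with finite infimum, such that the following holds almost surely. The measures $\mu_{\omega,t}$ satisfy the lower bound with $J$. Along a set of times of density one, they satisfy the upper bound on all weakly compact sets.

(b) Under (N), almost surely, for every integer sequence $0\le a_t=O(t)$, the measures $\mu_{f^{a_t}\omega,t}$ satisfy the weak LDP with rate function $J$. The upper bound holds on all weakly compact sets. Put $z=J^*$. Then $J=z^*$, and for each $\varphi\in\mathcal X^*$,
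$$\tfrac1t\log Z_{0,t}(\varphi)\to z(\varphi)\quad\text{a.s.}\tag{3}$$

(c) Both conditions are necessary. Suppose that almost surely $\mu_{\omega,t}$ satisfies the lower bound with some, possibly random, rate function $I_\omega\not\equiv\infty$. Then (N₀) holds. If almost surely the lower bound with $I_\omega$ holds for $\mu_{f^{a_t}\omega,t}$ for all sequences $0\le a_t\le t$, then (N) holds.

For the single sequence $\mu_{\omega,t}$ along all times, (N) is therefore sufficient and (N₀) is necessary. Example 3 shows that (N₀) alone is not sufficient.

For the free model, put
$$\Theta_t(\epsilon)=\frac1t\log\max_{0\le a\le\epsilon t}\bar p_{a,t},\qquad \ell^-=\lim_{\epsilon\downarrow0}\liminf_t\Theta_t(\epsilon),\qquad \ell^+=\lim_{\epsilon\downarrow0}\limsup_t\Theta_t(\epsilon).$$
Since $\ell^\pm\circ f\le\ell^\pm$, both are almost surely constant, with $-\infty\le\ell^-\le\ell^+\le0$.

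**Theorem 2 (free model).** Assume (F) and (N). Almost surely, $\nu_{\omega,t}$ satisfies the lower bound with $I_{\ell^-}$, and the upper bound with $I_{\ell^+}$ on all weakly compact sets. If
$$\ell^+\le\max\{\ell^-,\,-J(0)\},\tag{T}$$
then almost surely the weak LDP holds with rate function $I_{\ell^+}$. In that case, for each $\varphi$, $\frac1t\log\int e^{t\varphi}d\nu_{\omega,t}\to\max\{z(\varphi),\ell^+\}$ almost surely. If (T) fails, then almost surely no weak LDP holds.

Call a sequence of seminorms a *test family* if it has the form
$$q_0=\xi\|\cdot\|,\qquad q_n=n\,\mathrm{dist}(\cdot,V_n)\quad(n\ge1),$$
where $\xi>0$ and the $V_n$ are finite-dimensional subspaces.

**Theorem 3 (full LDP).** Assume (F) and (N), and consider these statements.

(a) $J$ is good, and almost surely $\mu_{\omega,t}$ satisfies the full LDP.

(b) For some $\zeta\in\mathbb R$ and some test family, $\limsup_t\frac1t\log Z_{0,t}(q_n)\le\zeta$ almost surely for all $n\ge0$.

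(c) For some $\zeta\in\mathbb R$ and some test family,
$$\mathbb E\log^+\sum_{s\ge1}e^{-\zeta s}\int e^{q_n}\,dk_{0,s}<\infty\quad\text{for all }n\ge0.$$

Then (c) ⇒ (b) ⇔ (a). If the families $(k_{a,a+s})_{s\ge1}$, $a\ge0$, are independent, all three are equivalent. Under (b) and (T), almost surely $\nu_{\omega,t}$ satisfies the full LDP with good rate function $I_{\ell^+}$.

In finite dimensions take $V_n=\mathcal X$. Then (c) is a single exponential moment condition, implied by the hypotheses of the full LDPs in [HZ].

In any dimension, taking $V_n=\{0\}$ shows that it suffices to have one $\zeta$ such that
$$\mathbb E\log^+\sum_{s\ge1}e^{-\zeta s}\int e^{\xi\|x\|}\,k_{0,s}(dx)<\infty\quad\text{for all }\xi>0.\tag{4}$$
Unlike the condition in [Z2], this allows heavy-tailed waiting times. Its version without disorder was suggested in [Z1].

The next result gives ways to check (N).

**Proposition 4.** Condition (N) holds in each of the following cases.

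(i) For some coprime $s_1,\dots,s_m$ and each $i$,
$$\mathbb E\Big[\log p_\omega(s_i)+\min\{0,v_\omega(s_i)\}+\log\int e^{-\|x\|}\lambda_\omega(dx|s_i)\Big]>-\infty.\tag{M}$$

(ii) $k_{a,b}=p(b-a)\pi_{a,b}$, where $p$ is a deterministic probability mass function with $\liminf_s\frac1s\log p(s)>-\infty$, and the $\pi_{a,b}$ are arbitrary i.i.d. random subprobability measures, not almost surely zero.

(iii) $f$ is invertible, and (N₀) holds both for $\mu_{\omega,t}$ and for its time reversal $\mu_{f^{-t}\omega,t}$.

Moreover, (A1)–(A3) imply (F) and (M), and (A4) implies $\ell^-=\ell^+=\ell$.

Thus Theorems 1 and 2 contain the two main theorems of [HZ]. Section 7 shows that the improvements are strict. It also shows that the upper bound on general open or closed convex sets is false in the presence of disorder.

**Method.** We pass to the map induced on a set of good environments, a device familiar from first-passage percolation [GM]. We then tilt long blocks and use the vector-valued ergodic theorem to find a point where the tilted mass concentrates. This replaces the smoothing and compactness arguments for which [HZ] need (A2). Convexity by concatenation is classical [BZ]. The decomposition (2) and the functions $I_\ell$ come from [Z1, HZ]. Seminorm criteria for exponential tightness go back to de Acosta [dA], and Arcones [Ar] gave necessary and sufficient conditions for i.i.d. sums.

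## 3. Tools

We use the theorems of Birkhoff, Kac and Fenchel–Moreau, and the following two results. Neither requires ergodicity; see [Kr].

- **Kingman.** Let $g$ preserve a probability measure. Suppose $F_j\in L^1$, $F_{i+j}\ge F_i+F_j\circ g^i$, and $\gamma:=\sup_j\mathbb EF_j/j<\infty$. Then $F_j/j$ converges almost surely to a limit with mean $\gamma$.
- **Mourier.** The averages of a stationary $\mathcal X$-valued sequence with integrable norm converge almost surely in norm.

Almost sure properties are always taken to hold at every $f^a\omega$, $a\ge0$. Call $a$ a *visit* to $D$ if $f^a\omega\in D$. Birkhoff's theorem gives the following fact, which we use throughout.

> If $\mathbb P(D)>0$, then almost surely the visits to $D$ have density $\mathbb P(D)$. In particular, the longest gap between visits that meets $[0,t]$ has length $o(t)$.

**Lemma 5.** Let $m_t$ be finite Borel measures on $\mathcal X$, with $t$ in an infinite subset of $\mathbb N$.

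(a) Let $\Lambda:\mathcal X^*\to(-\infty,\infty]$ with $\Lambda(0)<\infty$. There is a countable set $\mathcal G\subset\{\Lambda<\infty\}$, depending only on $\Lambda$, with the following property. If $\limsup\frac1t\log\int e^{t\varphi}dm_t\le\Lambda(\varphi)$ for all $\varphi\in\mathcal G$, then the upper bound with $\Lambda^*$ holds on all weakly compact sets.

(b) If the upper bound with a rate function $I$ holds on compact sets, then $\inf_{r>0}\limsup_t\frac1t\log m_t(B(w,r))\le-I(w)$ for every $w$.

*Proof.* (a) For rational $c$, the set $\{\Lambda^*>c\}$ is the union of the weakly open sets $\{w:\varphi(w)-\Lambda(\varphi)>c\}$. Since $\mathcal X$ is separable, countably many of them have the same union. Let $\mathcal G$ collect the corresponding functionals for all rational $c$.

By Markov's inequality, each selected set has $m_t$-measure at most $e^{-ct+o(t)}$. Finitely many of them cover any weakly compact subset of $\{\Lambda^*>c\}$.

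(b) Let $c$ be smaller than the left side. By inner regularity there are $t_n\uparrow\infty$ and compact sets $K_n\subset B(w,1/n)$ with $m_{t_n}(K_n)\ge e^{ct_n}$. The set $\{w\}\cup\bigcup_{n\ge N}K_n$ is compact, so $c\le-\inf_{B(w,1/N)}I$. Let $N\to\infty$ and use lower semicontinuity. ∎

In particular, the rate function of a weak LDP is unique.

## 4. Proof of Theorem 1

Call an integer interval $[a,b]$ *$R$-good* if
$$M_{a,b}(B_{R(b-a)})\ge e^{-R(b-a)}.$$
For such an interval and $\varphi\in\mathcal X^*$,
$$Z_{a,b}(\varphi)\ge e^{-R_\varphi(b-a)},\qquad R_\varphi:=R(1+\|\varphi\|).\tag{5}$$
For $R\in\mathbb N$, let $A_R$ be the event that $[0,s]$ is $R$-good for every $s\ge R$. These events increase with $R$, and (N₀) says that $\mathbb P(A_R)\to1$.

Steps 1–3 use only (F) and (N₀).

### Step 1: the rate function and the lower bound

Define
$$h_\omega(w,r)=\liminf_t\tfrac1t\log\mu_{\omega,t}(B(w,r)),\qquad h(w,r)=\operatorname*{ess\,sup}_\omega h_\omega(w,r),\qquad J(w)=-\inf_{r>0}h(w,r).$$
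Since $h$ is monotone under inclusion of balls, $J:\mathcal X\to[-\infty,\infty]$ is lower semicontinuous.

For $c<h(w,r)$, fix $n$ so large that
$$D(w,r,c)=\{\omega:\ \mu_{\omega,s}(B(w,r))\ge e^{cs}\text{ for all }s\ge n\}$$
has positive probability. Almost surely there is a visit $b$ to this event such that $[0,b]$ is $R$-good for some $R$. The inequality $M_{0,t}\ge M_{0,b}*M_{b,t}$ then gives $h_\omega(w,2r)\ge c$. Hence, almost surely,
$$h_\omega(w,r)\le h(w,r)\le h_\omega(w,2r)$$
for all rational $r>0$ and all $w$ in a fixed countable dense set. By inclusion of balls, almost surely,
$$\inf_{r>0}h_\omega(w,r)=-J(w)\quad\text{simultaneously for all }w\in\mathcal X.\tag{6}$$

This proves the lower bound. With $z=J^*$, restricting the integral to small balls also gives
$$\liminf_t\tfrac1t\log Z_{0,t}(\varphi)\ge z(\varphi)\quad\text{for all }\varphi\in\mathcal X^*.\tag{7}$$
By (F), $\inf J=-z(0)>-\infty$.

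To prove convexity, let $c_i<-J(w_i)$ for $i=1,2$, and let $\alpha\in(0,1)$ and $r>0$. Choose visits $b_t=\alpha t+o(t)$ to $D(w_2,r,c_2)$. For large $t$, (1) and (6) give
$$M_{0,t}\big(b_tB(w_1,r)+(t-b_t)B(w_2,r)\big)\ge e^{c_1b_t+c_2(t-b_t)}.$$
The set on the left is eventually contained in $tB(\alpha w_1+(1-\alpha)w_2,2r)$. Therefore $-J(\alpha w_1+(1-\alpha)w_2)\ge\alpha c_1+(1-\alpha)c_2$, and $J$ is convex.

### Step 2: the free energy along good times

We show that $J\not\equiv\infty$ and that, for each $\varphi$ and each $R$ with $\mathbb P(A_R)>0$,
$$\lim_{t\to\infty,\ f^t\omega\in A_R}\tfrac1t\log Z_{0,t}(\varphi)=z(\varphi)\quad\text{a.s.}\tag{8}$$
Because the events $A_R$ increase to full measure, it suffices to prove (8) for almost every $\omega\in A:=A_R$.

Let $\sigma_j(\omega)$ be the time of the $(jR)$-th return to $A$, and put $g\omega=f^{\sigma_1(\omega)}\omega$. The map $g$ is a power of the induced map, so it preserves $\mathbb P_A=\mathbb P(\cdot|A)$. It need not be ergodic. With $\kappa=R/\mathbb P(A)$, we have
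$$\sigma_1\ge R,\qquad \sigma_{i+j}=\sigma_i+\sigma_j\circ g^i,\qquad \mathbb E_A\sigma_j=j\kappa,\qquad \sigma_j/j\to\kappa\ \text{ a.s.}$$
Set $F_j=\log Z_{0,\sigma_j}(\varphi)$. By (1) and (5), $F_{i+j}\ge F_i+F_j\circ g^i$ and $F_j\ge-R_\varphi\sigma_j$. The key estimate is
$$\mathbb E_AF_m\le m\kappa\,z(\varphi)\quad\text{for every }m\ge1.\tag{9}$$

To prove it, fix $m$ and $r\ge R$, and define
$$\Phi(\omega)=\log\int_{B_{r\sigma_m}}e^\varphi\,dM_{0,\sigma_m},\qquad Q_\omega(dx)=\mathbf 1_{B_{r\sigma_m}}(x)\,e^{\varphi(x)-\Phi(\omega)}M_{0,\sigma_m}(dx).$$
Here $\Phi$ is finite, $\Phi\ge-R_\varphi\sigma_m$, and $Q_\omega$ is a probability measure.

Sample $\omega$ from $\mathbb P_A$. Given $\omega$, sample independent $Y_i$ with laws $Q_{g^{mi}\omega}$, $i\ge0$. Under the joint law, $(Y_i)$ is stationary and $\|Y_0\|$ has mean at most $rm\kappa$. By Mourier's theorem, $\frac1j\sum_{i<j}Y_i$ converges almost surely. By Fubini's theorem and Kolmogorov's zero–one law, for almost every $\omega$ the limit is conditionally almost surely constant. Write this constant as $m\kappa w_\omega$.

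The negative part of $\Phi$ is integrable. Birkhoff's theorem therefore gives
$$\frac1j\sum_{i<j}\Phi\circ g^{mi}\to\bar\Phi\in(-\infty,\infty]\quad\text{a.s.},\qquad \mathbb E_A\bar\Phi=\mathbb E_A\Phi.$$

Fix a typical $\omega$ and $\delta>0$, and let $U_j=jm\kappa\,B(w_\omega,\delta)$. Applying (1) to the $j$ blocks and undoing the tilt gives
$$M_{0,\sigma_{mj}}(U_j)\ge\exp\Big(\sum_{i<j}\Phi(g^{mi}\omega)-jm\kappa\big(\varphi(w_\omega)+\delta\|\varphi\|\big)\Big)\;\mathrm{Prob}\Big(\sum_{i<j}Y_i\in U_j\,\Big|\,\omega\Big).$$
The last probability tends to one.

Given a large $t$, take the largest $j$ with $\sigma_{mj}\le t-R$. Then $jm\kappa=t+o(t)$. The interval $[\sigma_{mj},t]$ has length $o(t)$, and it is $R$-good because it starts at a visit to $A$. Appending it yields
$$h_\omega(w_\omega,2\delta)\ge\frac{\bar\Phi(\omega)}{m\kappa}-\varphi(w_\omega)-\delta\|\varphi\|.$$
Since (6) holds at all points simultaneously, we may apply it at $w_\omega$. Letting $\delta\downarrow0$ gives
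$$\frac{\bar\Phi(\omega)}{m\kappa}\le\varphi(w_\omega)-J(w_\omega)\le z(\varphi).$$
In particular, $J\not\equiv\infty$. Integrating gives $\mathbb E_A\Phi\le m\kappa z(\varphi)$. Monotone convergence as $r\to\infty$ proves (9).

We now deduce (8). If $z(\varphi)=\infty$, it follows from (7). Otherwise the $F_j$ are integrable by (9). Kingman's theorem shows that $F_j/j$ has an almost sure limit with mean at most $\kappa z(\varphi)$. By (7), this limit is at least $\kappa z(\varphi)$ almost surely. Hence $F_j/\sigma_j\to z(\varphi)$.

For a visit $t$ to $A$, take the least $j$ with $\sigma_j\ge t+R$. The interval $[t,\sigma_j]$ is $R$-good and has length $o(t)$. By (1) and (5),
$$\log Z_{0,t}(\varphi)\le F_j+R_\varphi(\sigma_j-t)=tz(\varphi)+o(t).$$
Together with (7), this proves (8).

### Step 3: proof of (a)

The function $J$ is proper, convex and lower semicontinuous, so $J=z^*$. Let $\mathcal G=\{\varphi_1,\varphi_2,\dots\}$ be given by Lemma 5(a) for $\Lambda=z$. Let $\mathcal N_R$ be the set of visits to $A_R$.

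By (8), almost surely there are $t_1<t_2<\cdots$ such that
$$\tfrac1t\log Z_{0,t}(\varphi_i)\le z(\varphi_i)+1/R\qquad\text{for }i\le R,\ t\in\mathcal N_R,\ t\ge t_R.$$
The set $\mathcal N=\bigcup_R(\mathcal N_R\cap[t_R,\infty))$ contains all but finitely many points of each $\mathcal N_R$, so it has density one. If $t\in\mathcal N$ and $t_R\le t<t_{R+1}$, then $t\in\mathcal N_R$. Thus Lemma 5(a) applies along $\mathcal N$.

### Step 4: proof of (b)

Assume (N). We first show that almost surely there is $R=R(\omega)$ with the following property.

> **(G)** For every $\epsilon>0$ and all large $t$, every subinterval of $[0,t]$ of length at least $\epsilon t$ is $R$-good.

Choose $R$ such that the event
$$D=\{[a,a+s]\text{ is $R$-good for all }s\ge R,\ 0\le a\le s\}$$
has positive probability. Let $a_0$ be the first visit to $D$. Consider $[a,b]\subset[0,t]$ with $b-a\ge\epsilon t$ and $t$ large.

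If $a\ge a_0$, the last visit $u\le a$ satisfies $a-u\le\epsilon t\le b-a$. Hence $[a,b]$ is $R$-good. The finitely many $a<a_0$ are covered by (N₀) at $f^a\omega$, after increasing $R$. This proves (G).

*Lower bound.* Let $a_t=O(t)$. Take $w$ in the countable dense set, and rational $r>0$ and $c<h(w,r)$. For small $\epsilon>0$, choose visits $b_t=a_t+\epsilon t+o(t)$ to $D(w,r,c)$. By (G), $[a_t,b_t]$ is eventually $R$-good. If $\epsilon(R+\|w\|)<r$, splitting at $b_t$ gives
$$\liminf_t\tfrac1t\log M_{a_t,a_t+t}(tB(w,2r))\ge-\epsilon R+(1-\epsilon)c.$$
Let $\epsilon\downarrow0$ and $c\uparrow h(w,r)$.

If $U$ is open and $w'\in U$, we can choose such $w,r$ with $w'\in B(w,r)$ and $B(w,2r)\subset U$. Then $h(w,r)\ge-J(w')$, which gives the lower bound. Only countably many events were used, so the null set does not depend on $(a_t)$.

*Proof of (3).* By (7), we may assume $z(\varphi)<\infty$. Choose visits $b_t=(1+\epsilon)t+o(t)$ to a fixed $A_{R'}$ of positive probability. By (G) and (5), for large $t$,
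$$Z_{0,t}(\varphi)\le Z_{0,b_t}(\varphi)\,e^{R_\varphi(b_t-t)}.$$
Apply (8) and let $\epsilon\downarrow0$.

*Upper bound.* Let $\varphi\in\mathcal G$ and $C<\infty$. By (3), there is $a_1$ such that $0<Z_{0,a}(\varphi)<\infty$ for $a\ge a_1$. Uniformly in $a_1\le a\le Ct$,
$$\log Z_{a,a+t}(\varphi)\le\log Z_{0,a+t}(\varphi)-\log Z_{0,a}(\varphi)=tz(\varphi)+o(t).$$
For the finitely many $a<a_1$, use (3) at $f^a\omega$. Lemma 5(a) completes the proof of (b).

### Step 5: proof of (c)

Choose $R$ such that $I_\omega$ is finite somewhere in $B_R$. The lower bound on $B_R$ gives (N₀). To obtain (N), apply it to a sequence $a_t\in[0,t]$ that minimises $\mu_{f^{a_t}\omega,t}(B_R)$. ∎

The proof used only (1). Theorem 1 therefore holds for every family of finite random measures satisfying (1).

### Two consequences under (F) and (N)

We have $Z_{0,a}(\varphi)Z_{a,t}(\varphi)\le Z_{0,t}(\varphi)$, and $Z_{a,t}(\varphi)>0$ for large $t$. So if $z(\varphi)<\infty$, every $Z_{0,a}(\varphi)$ is almost surely finite. By (3),
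$$\sup_{a\ge0}e^{-ca}Z_{0,a}(\varphi)<\infty\quad\text{a.s., whenever }c>z(\varphi).\tag{10}$$

The variational formula of [HZ] also remains valid, by their argument. It reads $z(\varphi)=\inf\{\zeta:\Upsilon_\varphi(\zeta)\le0\}$, where
$$\Upsilon_\varphi(\zeta)=\inf_u\operatorname*{ess\,sup}_\omega\ \log\sum_{s\ge1}e^{-\zeta s+u(f^s\omega)-u(\omega)}\int e^\varphi\,dk_{0,s}$$
and $u$ ranges over positive, almost surely finite random variables.

Indeed, if $\zeta>z(\varphi)$, take $u=1+\log\sum_{t\ge0}e^{-\zeta t}Z_{0,t}(\varphi)$, which is finite by (10). The renewal equation $M_{0,t}=\sum_{s=1}^tk_{0,s}*M_{s,t}$ gives $\Upsilon_\varphi(\zeta)\le0$. Conversely, suppose $u$ makes the essential supremum at most $\epsilon>0$. Induction with the same equation gives $Z_{0,t}(\varphi)\le e^{(\zeta+\epsilon)t+u}$, so $z(\varphi)\le\zeta+\epsilon$.

## 5. Proof of Theorem 2

The constants $\ell^\pm$ involve only waiting times that start near $0$. The next lemma shows that they also control waiting times that start at any macroscopic position. For $0<\beta<1$ and $0<\epsilon<\min\{\beta,1-\beta\}$, put
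$$\Theta_t(\beta,\epsilon)=\frac1t\log\max_{|a-\beta t|\le\epsilon t}\bar p_{a,t}.$$

**Lemma 6.** Almost surely, for all real $c>\ell^+$ and all such $\beta,\epsilon$:

(i) $\log\bar p_{a,t}\le c(t-a)+o(t)$, uniformly in $0\le a\le t$;

(ii) $\liminf_t\Theta_t(\beta,\epsilon)\ge(1-\beta)\ell^-$;

(iii) $\limsup_t\Theta_t(\beta,\epsilon)\ge(1-\beta)\ell^+$.

*Proof.* By monotonicity in $c$ and in the window, it suffices to treat fixed rational parameters.

(i) For some $\eta\in(0,1)$ and $n$, the event $D=\{\Theta_s(\eta)\le c\text{ for all }s\ge n\}$ has positive probability. Let $a_0$ be the first visit to $D$, and fix $\delta>0$.

For $a_0\le a\le(1-\delta)t$, let $u\le a$ be the last visit. Then $a-u=o(t)$, so eventually $a-u\le\eta(t-u)$. Hence
$$\log\bar p_{a,t}\le c(t-u)=c(t-a)+o(t).$$
For $a<a_0$, the bound follows from the definition of $\ell^+$. For $a>(1-\delta)t$, we have $\log\bar p_{a,t}\le0\le c(t-a)+|c|\delta t$. Let $\delta\downarrow0$.

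(ii) Let $c'<\ell^-$. For some $n$, the event $\{\Theta_s(\epsilon/2)\ge c'\text{ for all }s\ge n\}$ has positive probability. Choose a visit $u=\beta t+o(t)$. Some $a\in[u,u+\epsilon t/2]$ then satisfies $\log\bar p_{a,t}\ge c'(t-u)$. This gives (ii).

(iii) The assertion depends only on the law of the stationary ergodic sequence $(p_{f^a\omega})_{a\ge0}$. Passing to its two-sided extension, we may assume that $f$ is invertible.

If (iii) fails with positive probability, there are $c'<\ell^+$ and $n$ such that
$$D=\{\Theta_t(\beta,\epsilon)\le(1-\beta)c'\text{ for all }t\ge n\}$$
has positive probability. Almost surely there are visits $-u_s$ to $D$ with $u_s=\beta s/(1-\beta)+o(s)$.

Put $t=u_s+s$. For large $s$ and $0\le a\le\epsilon s/2$, we have $|u_s+a-\beta t|\le\epsilon t$. Since $f^{-u_s}\omega\in D$,
$$\log\bar p_{a,s}\le(1-\beta)c't=c's+o(s).$$
Thus $\ell^+\le c'$, a contradiction. ∎

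Define the lower semicontinuous functions
$$I^-_\omega(w)=-\inf_{r>0}\liminf_t\tfrac1t\log\nu_{\omega,t}(B(w,r)),\qquad I^+_\omega(w)=-\inf_{r>0}\limsup_t\tfrac1t\log\nu_{\omega,t}(B(w,r)).$$

**Upper bound.** By (2),
$$\int e^{t\varphi}\,d\nu_{\omega,t}=\sum_{a=0}^tZ_{0,a}(\varphi)\,\bar p_{a,t}.\tag{11}$$
By (10) and Lemma 6(i), the upper exponential growth rate of this sum is almost surely at most $\max\{z(\varphi),\ell^+\}$. Lemma 5(a) gives the upper bound with $I_{\ell^+}$. Lemma 5(b) then gives $I_\omega^+\ge I_{\ell^+}$.

**Lower bound.** Fix $w$, $r>0$ and $\beta\in(0,1)$. If $\epsilon$ is small and $|a-\beta t|\le\epsilon t$, then $aB(w/\beta,r/2)\subset tB(w,r)$. Keeping one term in (2) gives
$$\tfrac1t\log\nu_{\omega,t}(B(w,r))\ge\Theta_t(\beta,\epsilon)+\min_{|a-\beta t|\le\epsilon t}\tfrac1t\log\mu_{\omega,a}(B(w/\beta,r/2)).$$
Apply (6) and Lemma 6(ii),(iii), and let $\epsilon\downarrow0$. Using also $\nu_{\omega,t}\ge\mu_{\omega,t}$, we obtain $I_\omega^\pm\le G_{\ell^\pm}$, where $G_{-\infty}=J$ and, for finite $\ell$,
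$$G_\ell(w)=\inf_{0<\beta\le1}\{\beta J(w/\beta)-(1-\beta)\ell\}.$$

The expression in braces is jointly convex in $(\beta,w)$, so $G_\ell$ is convex. It is bounded below and not identically infinite. Its conjugate is
$$G_\ell^*(\varphi)=\sup_{0<\beta\le1}\{\beta z(\varphi)+(1-\beta)\ell\}=\max\{z(\varphi),\ell\}.$$
Hence the lower semicontinuous envelope of $G_\ell$ is $I_\ell$, and $I_\ell^*=\max\{z,\ell\}$. Since $I_\omega^\pm$ are lower semicontinuous, we conclude that almost surely
$$I^-_\omega\le I_{\ell^-},\qquad I^+_\omega=I_{\ell^+}.\tag{12}$$
The first inequality is the lower bound.

**Sufficiency of (T).** Since $-J(0)=\inf z$, condition (T) gives $\max\{z,\ell^-\}=\max\{z,\ell^+\}$. The two rate functions therefore coincide. The lower bound also shows that the lower growth rate of (11) is at least $I_{\ell^+}^*(\varphi)=\max\{z(\varphi),\ell^+\}$. This proves the asserted limit.

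**Necessity of (T).** If (T) fails, choose $\varphi$ and $c$ with
$$\max\{\ell^-,z(\varphi)\}<c<\ell^+\le0.$$
Almost surely there is $\epsilon\in(0,1)$ such that $\Theta_t(\epsilon)\le c$ for infinitely many $t$.

Along these times, (10) shows that the terms $a\le\epsilon t$ in (11) sum to at most $e^{ct+o(t)}$. By (10) and Lemma 6(i), the other terms sum to at most $e^{(\epsilon c+(1-\epsilon)\ell^+)t+o(t)}$. Both exponents are smaller than $\ell^+$.

Since $\nu_{\omega,t}(B_r)\le e^{tr\|\varphi\|}\int e^{t\varphi}d\nu_{\omega,t}$, it follows from (12) that
$$I^-_\omega(0)>-\ell^+=I_{\ell^+}(0)=I_\omega^+(0).$$
By Lemma 5(b), a weak LDP with rate function $I$ would imply $I_\omega^-\le I\le I_\omega^+$. This is a contradiction. ∎

## 6. Proof of Theorem 3

For a continuous seminorm $q$, write
$$\Psi_{q,\zeta}(\omega)=\sum_{s\ge1}e^{-\zeta s}\int e^q\,dk_{0,s}.$$

**(c) ⇒ (b).** The triangle inequality and the renewal equation give $Z_{0,t}(q)\le\sum_{s=1}^t\big(\int e^q\,dk_{0,s}\big)Z_{s,t}(q)$. By induction,
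$$Z_{0,t}(q)\le e^{\zeta t}\prod_{a<t}\max\{1,\Psi_{q,\zeta}(f^a\omega)\}.$$
Birkhoff's theorem now gives
$$\limsup_t\tfrac1t\log Z_{0,t}(q)\le\zeta+\mathbb E\log^+\Psi_{q,\zeta}.$$

We need a bound uniform in $n$. Fix $n\ge1$, and enlarge $V_n$ along an increasing sequence of finite-dimensional subspaces with dense union. Then $q_n$ decreases pointwise to $0$. By dominated convergence, $\mathbb E\log^+\Psi_{q_n,\zeta}$ decreases to $\mathbb E\log^+\Psi_{0,\zeta}\le\mathbb E\log^+\Psi_{q_0,\zeta}$. After enlarging each $V_n$ sufficiently, (b) holds with the constant $\zeta+1+\mathbb E\log^+\Psi_{q_0,\zeta}$.

**(b) implies exponential tightness.** We may assume $\zeta\ge0$. Every $Z_{0,a}(q_n)$ is finite, because
$$Z_{0,a}(q_n)\int e^{-q_n}\,dM_{a,t}\le Z_{0,t}(q_n)$$
and $M_{a,t}\ne0$ for large $t$. By (2) and Markov's inequality, almost surely, for all $n$ and $L>0$,
$$\nu_{\omega,t}(q_n\ge L)\le e^{-Lt}\sum_{a\le t}Z_{0,a}(q_n)\le e^{(\zeta-L)t+o(t)}.$$
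The set $\{q_0<L,\ q_n<L\}$ lies within distance $L/n$ of a bounded subset of $V_n$. It is therefore covered by finitely many balls of radius $2L/n$.

Consequently, for every $L'\ge1$ and $j\ge1$, there is a finite union $U_j$ of closed balls of radius $1/j$ such that $\nu_{\omega,t}(U_j^c)\le e^{-jL't}$ for all large $t$. Adding finitely many balls makes this true for all $t\ge1$. The set $K=\bigcap_jU_j$ is closed and totally bounded, hence compact, and
$$\mu_{\omega,t}(K^c)\le\nu_{\omega,t}(K^c)\le2e^{-L't}.$$
Exponential tightness turns a weak LDP into a full LDP with good rate function [DZ, Lemma 1.2.18]. This proves (a) and the assertion about $\nu_{\omega,t}$.

**(a) ⇒ (b).** Put $C=|z(0)|+1$. The set $\{J\le C+2\}$ is compact, so there is a test family with $q_n<1/4$ on this set for every $n$. Fix $n$ and put $q=4q_n$.

The open set $\{q<1\}$ contains a point where $J<C$. On the closed set $\{q\ge1\}$ we have $J>C+2$. By (a) and Theorem 1(b), almost surely there is $a_0\ge1$ such that, for all $t\ge a_0$,
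$$M_{0,t}(q\ge t)\le e^{-(C+1)t},\qquad \min_{0\le a\le t}M_{a,a+t}(q<t)\ge e^{-Ct},\qquad M_{0,t}(\mathcal X)\le e^{Ct}.$$

Let $a_0\le a<b\le u$ be integers. If $q(x_1)<a$, $q(x_2)\ge4u$ and $q(x_3)<2u-b$, then $q(x_1+x_2+x_3)\ge2u$. The inequality $M_{0,2u}\ge M_{0,a}*M_{a,b}*M_{b,2u}$ therefore gives
$$M_{a,b}(q\ge4u)\le e^{2Cu}e^{-2(C+1)u}=e^{-2u}.$$
Also $M_{a,b}(\mathcal X)\le M_{0,b}(\mathcal X)/M_{0,a}(\mathcal X)\le e^{2Cb}$. Splitting according to the integer part of $q_n=q/4$, we obtain
$$Z_{a,b}(q_n)\le e^{(2C+1)b}+\sum_{u\ge b}e^{u+1-2u}\le e^{(2C+2)b}\qquad(a_0\le a<b).\tag{13}$$

Thus, almost surely, every large $a$ is a visit to the event $\{\limsup_t\frac1t\log Z_{0,t}(q_n)\le2C+2\}$. This event therefore has probability one, which proves (b).

**(a) ⇒ (c) under independence.** Take $\zeta=2C+3$. Since $k_{a,b}\le M_{a,b}$, (13) gives
$$\log^+\Psi_{q_n,\zeta}(f^a\omega)\le(2C+2)a\quad\text{for all large }a,\ \text{ a.s.}$$
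The variables on the left are i.i.d. By the second Borel–Cantelli lemma, they are integrable. ∎

## 7. Checking the conditions, and examples

### Proof of Proposition 4

(i) Put $y=-\log\int e^{-\|x\|}\lambda_\omega(dx|s_i)\ge0$. Then
$$\lambda_\omega(B_{y+1}|s_i)\ge e^{-y}-e^{-y-1}\ge e^{-y-1}.$$
By (M), there is therefore an integrable $\rho>0$ with $k_{0,s_i}(B_{\rho(\omega)})\ge e^{-\rho(\omega)}$ for all $i$.

Every large $t$ is a sum of numbers from $\{s_1,\dots,s_m\}$. Following one such path gives, for all $a\le t$,
$$M_{a,a+t}(B_{\Gamma_t})\ge e^{-\Gamma_t},\qquad \Gamma_t=\sum_{j<2t}\rho(f^j\omega).$$
Birkhoff's theorem gives $\Gamma_t=O(t)$, which proves (N).

(ii) Choose $r$ with $\theta:=\mathbb P(\pi_{0,1}(B_r)\ge e^{-r})>0$. Call the pair $(a,b)$ open if $\pi_{a,b}(B_r)\ge e^{-r}$. The probability that no $b$ in the middle third of $[a,a+t]$ has both $(a,b)$ and $(b,a+t)$ open is at most $(1-\theta^2)^{t/3-1}$.

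By the Borel–Cantelli lemma, almost surely such a $b$ exists for all large $t$ and all $a\le t$. The corresponding two-step path gives $M_{a,a+t}(B_{2r})\ge e^{-O(t)}$.

(iii) For large $R$, the event that both $[-s,0]$ and $[0,s]$ are $R$-good for all $s\ge R$ has positive probability. For large $t$, each $[a,a+t]$ with $0\le a\le t$ has a visit to this event in its middle third. The interval is then a concatenation of two $R$-good intervals, so it is $R$-good by (1).

*Comparison with [HZ].* Under (A2),
$$\log\int e^{-\|x\|}\lambda_\omega(dx|s)\ge-\|r_{\omega,s}\|-\|x_s\|-1+\log\lambda_\omega(B(r_{\omega,s}+x_s,1)|s),$$
and the right side is integrable. Together with (A1) and (A3), this gives (M). Condition (F) follows from Birkhoff's theorem and
$$H_t\le\eta t+\sum_{a<t}\sup_s(v_{f^a\omega}(s)-\eta s)^+.$$

Under (A4), for $c>\ell$ we have $\log\bar p_{a,t}\le c(t-a)+a$ whenever $t-a$ is large. Hence $\ell^+\le\ell$. Taking $a=0$ in the other half of (A4) gives $\ell^-\ge\ell$. ∎

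### Examples

**Example 1: rewards given by the disorder.** Let $\lambda_\omega(\cdot|s)=\delta_{r(\omega)}$. Assumption (A2) forces $r$ to lie almost surely in a finite-dimensional affine subspace. The reward part of (M) asks only that $\mathbb E\|r\|<\infty$.

This moment cannot be dropped in general. Take unit waiting times, $v=0$, and i.i.d. variables $r\circ f^a$ with $\mathbb E\|r\|=\infty$. Then $\limsup\|W_t\|/t=\infty$, so (N₀) fails.

With long jumps, however, no moment need be finite. In Proposition 4(ii), (F) is automatic and the rewards may have arbitrarily heavy tails in the disorder. Even (A1) fails there if $\mathbb P(\pi_{0,1}=0)>0$.

**Example 2: geometric waiting times with a random parameter.** Let $\bar p_{0,s}=\theta(\omega)^s$, where $\theta\in[1/3,2/3]$ is not almost surely constant. Condition (A4) fails, because it forces $\frac1s\log\bar p_{0,s}$ to have a deterministic limit. On the other hand,
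$$\ell^-=\ell^+=\log\operatorname{ess\,sup}\theta,$$
so (T) holds.

**Example 3: exceptional times in Theorem 1(a) can occur.** Let $\omega_0,\omega_1,\dots$ be i.i.d. positive integers with infinite mean. Take zero rewards, $p(s)=2^{-s}$ and $v_\omega(s)=\min\{s,\omega_s\}-\omega_0$.

Along any path from $0$ to $t$, the energy gained on entering an intermediate site is at most the energy lost on leaving it. Using the one-step path for the lower bound, we get
$$2^{-t}e^{\min\{t,\omega_t\}-\omega_0}\le Z_{0,t}(0)\le e^{\min\{t,\omega_t\}}.$$
Thus (F) and (N₀) hold, and $\liminf\frac1t\log Z_{0,t}(0)\le0$. But $\omega_t\ge t$ infinitely often, so the upper limit is at least $1-\log2>0$. Since $\mu_{\omega,t}=Z_{0,t}(0)\delta_0$, no weak LDP holds along all times.

**Example 4: the disordered pinning model.** Let $p(s)=L(s)s^{-1-\alpha}$ with $L$ slowly varying and $\alpha\ge0$. Let $v_\omega(s)=\omega_s$, where $(\omega_a)$ is stationary, ergodic and integrable. Take any uniformly bounded rewards in $\mathcal X$, with arbitrary dependence on the disorder.

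Then (M) and (F) hold, and $\ell^\pm=0$. Replacing $v_\omega(s)$ by $\omega_0$ multiplies $M_{0,t}$ by $e^{\omega_0-\omega_t}=e^{o(t)}$. The modified model satisfies (4), so both models satisfy Theorem 3(b). Hence both the constrained and the free measures satisfy full LDPs with good rate functions. This includes the $\ell^2$-valued excursion counts, for which [HZ] obtain the weak LDP.

**Example 5: the convex upper bounds fail.** Take unit waiting times, $v=0$ and $\mathcal X=\mathbb R^2$. Let $\lambda_\omega=\delta_{\omega_0}\otimes\mathrm{Cauchy}$, where the $\omega_a$ are i.i.d. symmetric signs. Assumptions (A1)–(A3) hold.

Here $z(\varphi_1,\varphi_2)$ is $0$ if $\varphi_2=0$ and $\infty$ otherwise. Hence $J(x,y)=\infty$ whenever $x\ne0$. In particular, $J\equiv\infty$ on the closed convex set
$$K=\{(x,y):x>0,\ xy\ge1\}.$$
Almost surely, $\sum_{a<t}\omega_a\ge1$ for infinitely many $t$. At those times,
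$$\mu_{\omega,t}(\operatorname{int}K)\ge\mathrm{Prob}(\mathrm{Cauchy}>t)\sim\frac1{\pi t}.$$
So the upper bound fails on both $K$ and its interior, and the convex upper bounds of [Z1] do not extend to the setting of [HZ]. The bound on weakly compact sets in Theorem 1 still covers all bounded closed convex sets when $\mathcal X$ is reflexive.
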